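\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\Top}{\mathbf{Top}^*}
\newcommand{\qpm}{\mathbf{qpm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Symt}{\operatorname{Sym}_\Box}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cc}{\mathbin{\underline{\circledcirc}}}
\newcommand{\co}{\mathbin{\bar{\otimes}}}
\newcommand{\vc}{\mathbin{\Box}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\To}{\longrightarrow}
\newcommand{\rr}{\Rightarrow}
\newcommand{\sus}{\mathsf{S}}

\begin{document}

\title[A short construction of the secondary smash product]{A short construction of the smash product for secondary homotopy groups}
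\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baues and Muro proved that secondary homotopy groups form a lax symmetric monoidal functor. We derive their theorem from a vanishing lemma for natural homomorphisms, without computing any Hopf invariant. The same lemma shows that the smash product is unique.
\end{abstract}
\maketitle
\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}

For a pointed space $X$ put $\Pi_0X=\Z[\pi_0X]$, $\Pi_1X=(\pi_1X)_{ab}$, and $\Pi_nX=\pi_nX$ if $n\geq2$. Smashing maps $a\colon S^n\to X$ and $b\colon S^m\to Y$ gives a pairing
\begin{equation*}\tag{1}
\Pi_nX\otimes\Pi_mY\To\Pi_{n+m}(X\wedge Y)
\end{equation*}
which is associative, unital and graded commutative.

The secondary homotopy group $\Pi_{n,*}X$ of Baues and Muro \cite{BM1,BM2} refines $\Pi_nX$. It is a quadratic pair module whose degree $0$ part is freely generated by the maps $S^n\to X$, and whose degree $1$ part records null-homotopies of words in these maps. The main theorem of \cite{BM3} lifts (1) to a morphism
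\begin{equation*}\tag{2}
\Pi_{n,*}X\odot\Pi_{m,*}Y\To\Pi_{n+m,*}(X\wedge Y),\qquad n,m\geq0,
\end{equation*}
which makes $\Pi_{*,*}$ a lax symmetric monoidal functor, once the action of the symmetric track groups is taken into account. This underlies the algebraic models of ring spectra in \cite{BM4,BM5}.

In \cite{BM3} the morphism (2) is defined by formulas on arbitrary words. These involve two exterior cup-products and tracks comparing them with the smash product. To verify the relations of the tensor product and the commutativity rule one has to find the Hopf invariants of certain composite tracks, and this ends in a calculation with Clifford algebras. Equivariance takes a further calculation with tracks.

The proof given here needs none of these steps. We multiply only by a single map at a time. Multiplication by $a$ on the left is a suspension followed by an induced morphism, and multiplication by $b$ on the right is obtained from left multiplication by permuting coordinates. For algebraic reasons these operators assemble to (2) as soon as one natural obstruction vanishes. By naturality it suffices to test the obstruction on the two kinds of relations which present a homotopy group, namely homotopies and sums. The universal homotopy lives on a cylinder, which we can collapse. The universal sum lives on $S^n\vee S^n$. There the obstruction is detected by the two retractions onto $S^n$, and each retraction turns the sum into a homotopy. So the obstruction is zero. This argument, Lemma \ref{van}, also shows that natural products are determined by their values on maps. Associativity and commutativity are then inherited from the smash product of maps, and (2) is unique.

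Assembling a product from operators in one variable is the method of Muro and Tonks \cite[Section 2]{MT} for the $1$-type of Waldhausen $K$-theory; they check the remaining identity by calculation from a presentation. The suspension operator comes from \cite{BM1}. Testing on universal examples is classical, compare \cite{EM}. Naturality and additivity are also exploited in \cite[Section 16]{BM3}, where they reduce each Hopf invariant to an element of $\Z/2$ which must still be computed.

We use the foundations laid in \cite{BJP,BM1,BM2}, and we state what we need from them. From \cite{BM3} we take only the algebraic setting in which the theorem is formulated, that is, the tensor product of quadratic pair modules and its extension to tracks, actions and symmetric sequences. One formula in that setting has to be corrected by a central sign, see Remarks \ref{slip} and \ref{forced}. Section numbers refer to the arXiv versions.

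Part \ref{I} contains the algebra. In Part \ref{II} we recall secondary homotopy groups, state the theorems, and reduce them to four statements which are proved in Part \ref{III}.

\part{Quadratic pair modules and their pairings}\label{I}

Besides definitions, this part contains a criterion for constructing morphisms out of a tensor product and a conjugation formula for actions of sign groups.

\section{Square groups and $0$-free quadratic pair modules}

Groups are written additively, except for sign groups, and $[x,y]=-x-y+x+y$. For the following facts see \cite[Section 5]{BJP} and \cite[Section 1]{BM2}.

A \emph{square group} $M$ consists of a group $M_e$, an abelian group $M_{ee}$, a homomorphism $P\colon M_{ee}\to M_e$ and a function $H\colon M_e\to M_{ee}$, such that $(x|y)=H(x+y)-H(x)-H(y)$ is biadditive and
$$(Pa|y)=0=(x|Pa),\qquad P(x|y)=[x,y],\qquad PHP=2P.$$
The image of $P$ is central, so $M_e$ has nilpotency class at most $2$. The functions $T=HP-1$ and $\Delta(x)=(x|x)-H(x)+TH(x)$ are additive, and
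\begin{equation}\label{T}
PT=P,\qquad T(x|y)=-(y|x).
\end{equation}
An element $x\in M_e$ is \emph{linear} if $H(x)=0$. In that case $H(-x)=(x|x)$.

For a pointed set $E$ we write $\br{E}$, $\br{E}_\nil$ and $\Z[E]$ for the free group, the free group of class $2$ and the free abelian group on $E$, with base point equal to $0$. The commutator subgroup of $\br{E}_\nil$ is the exterior square of $\Z[E]$. The square group $\Z_\nil[E]$ has groups $\br{E}_\nil$ and $\Z[E]\otimes\Z[E]$, with $H(E)=0$ and $(x|y)=y\otimes x$. Morphisms $\Z_\nil[E]\to M$ correspond to pointed maps from $E$ to the linear elements of $M$.

\begin{defn}
A \emph{quadratic pair module} $C$ is a morphism of square groups $\partial\colon C_{(1)}\to C_{(0)}$ which is the identity on the $ee$-level. Its structure maps are written
$$C_0\stackrel{H}\To C_{ee}\stackrel{P}\To C_1\stackrel{\partial}\To C_0.$$
These objects form the category $\qpm$. We call $C$ \emph{$0$-free with basis $E$} if $C_{(0)}=\Z_\nil[E]$. The cokernel and the kernel of $\partial$ are denoted by $h_0C$ and $h_1C$, and elements of $h_1C$ are called \emph{cycles}.
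\end{defn}

Cycles are central, since $[z,z']=P(\partial z|\partial z')$ in $C_1$. The action $z^x=z+P(\partial z|x)$ makes $\partial\colon C_1\to C_0$ a crossed module. By (\ref{T}) we have $P(x|y)=-P(y|x)$. Hence $q(x)=P(x|x)$ is additive and $2q=0$. As $q(\partial z)=[z,z]=0$, we obtain a homomorphism
\begin{equation}\label{q}
q\colon h_0C\otimes\Z/2\To h_1C.
\end{equation}

A \emph{track} $\alpha\colon u\rr u'$ between morphisms $C\to D$ is a function $\alpha\colon C_0\to D_1$ with
$$\alpha(x+y)=\alpha(x)^{uy}+\alpha(y),\qquad u'x=ux+\partial\alpha(x),\qquad u'z=uz+\alpha(\partial z)$$
for $x,y\in C_0$ and $z\in C_1$. The trivial track is the zero function. A track is determined by its values on generators of $C_0$, and its source and target agree on cycles.

\section{Morphisms out of a tensor product}

The tensor product $M\odot N$ of square groups \cite[Section 1]{BJP} has $ee$-level $M_{ee}\otimes N_{ee}$. Its $e$-level has generators $x\cc y$ and $a\co b$, for $x\in M_e$, $y\in N_e$, $a\in M_{ee}$, $b\in N_{ee}$, and the relations
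\begin{enumerate}
\item[(R1)] $a\co b$ is biadditive and central,
\item[(R2)] $x\cc(y+y')=x\cc y+x\cc y'$,
\item[(R3)] $(x+x')\cc y=x\cc y+x'\cc y+(x'|x)\co Hy$,
\item[(R4)] $x\cc Pb=(x|x)\co b$,
\item[(R5)] $Pa\cc y=a\co\Delta y$,
\item[(R6)] $Ta\co Tb=-a\co b$.
\end{enumerate}
The structure maps satisfy
\begin{align*}
P(a\otimes b)&=a\co b,& H(x\cc y)&=(x|x)\otimes Hy+Hx\otimes\Delta y,\\
T(a\otimes b)&=-Ta\otimes Tb,& (x\cc y|x'\cc y')&=(x|x')\otimes(y|y').
\end{align*}
If $x$ or $y$ is linear we write $x\odot y$ for $x\cc y$. The symmetry $\tau_\odot$ takes this element to $y\odot x$, and the associativity isomorphism takes $(x\cc y)\cc z$ to $x\cc(y\cc z)$. For linear $f$ the formulas $x\mapsto x\odot f$ and $a\mapsto a\otimes\Delta f$ define a morphism $-\odot f\colon M\to M\odot N$. There is a similar morphism $e\odot-$ for linear $e$. By \cite[Proposition 34]{BJP},
\begin{equation}\label{free}
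\Z_\nil[E\wedge F]\cong\Z_\nil[E]\odot\Z_\nil[F],\qquad e\wedge f\mapsto e\odot f.
\end{equation}

The tensor product $C\odot D$ in $\qpm$, defined in \cite[Section 4]{BM3}, has $(C\odot D)_{(0)}=C_{(0)}\odot D_{(0)}$. By definition a morphism $\phi\colon C\odot D\to M$ amounts to three morphisms of square groups $\phi_{ij}\colon C_{(i)}\odot D_{(j)}\to M_{(i+j)}$, $i+j\leq1$, such that
\begin{gather}
\label{bd}\partial\phi_{10}=\phi_{00}(\partial\odot1),\qquad\partial\phi_{01}=\phi_{00}(1\odot\partial),\\
\label{ex}\phi_{10}(1\odot\partial)=\phi_{01}(\partial\odot1)\colon C_{(1)}\odot D_{(1)}\To M_{(1)}.
\end{gather}
Morphisms from the unit object $\overline{\Z}_\nil$ to $M$ correspond to linear elements of $M_0$.

Let $C$ and $D$ be $0$-free with bases $E$ and $F$. Then $C\odot D$ is $0$-free with basis $E\wedge F$, and (R2) and (R3) show that
\begin{equation}\label{gen}
(C\odot D)_1\text{ is generated by }\im P\text{ and the elements }c\odot f,\ e\odot d,
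\end{equation}
where $c\in C_1$, $d\in D_1$, $e\in E$, $f\in F$. If $\alpha\colon u\rr u'$ and $\beta\colon v\rr v'$ are tracks between basis-preserving morphisms defined on $C$ and $D$, then the track $\alpha\odot\beta$ of \cite[Section 5]{BM3} is given on the basis by
\begin{equation}\label{tt}
(\alpha\odot\beta)(e\odot f)=ue\odot\beta(f)+\alpha(e)\odot v'f.
\end{equation}

The next proposition should be compared with \cite[Section 2]{MT}.

\begin{prop}\label{pair}
Let $C$ and $D$ be $0$-free with bases $E$ and $F$. Suppose given morphisms $L_e\colon D\to M$, $e\in E$, and $R_f\colon C\to M$, $f\in F$, in $\qpm$, which are zero at the base points and satisfy $L_e(f)=R_f(e)$. These data determine a biadditive function
$$\delta\colon C_1\times D_1\To h_1M$$
which vanishes if either argument is in $\im P$. If $\delta=0$, there is a unique morphism $\phi\colon C\odot D\to M$ with $\phi(e\odot-)=L_e$ and $\phi(-\odot f)=R_f$.

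Both $\delta$ and $\phi$ are natural for morphisms of $C$, $D$, $M$ which preserve the two bases and commute with the operators $L$ and $R$.
\end{prop}

\begin{proof}
By (\ref{free}) we can define $\phi_{00}$ by $e\odot f\mapsto L_e(f)$. Then $\phi_{00}(-\odot f)=R_f$ on $C_{(0)}$, since both morphisms agree on $E$. Put
$$\{a,b\}=P(\phi_{00})_{ee}(a\otimes b)\in M_1,$$
and for $c\in C_1$ let $y\mapsto c\cdot y$ be the homomorphism $D_0=\br{F}_\nil\to M_1$ with $c\cdot f=R_f(c)$. The equation
\begin{equation*}\tag{a}
\partial(c\cdot y)=\phi_{00}(\partial c\cc y)
\end{equation*}
is additive in $y$ and true on $F$, so it always holds. Writing $(c|c')=(\partial c|\partial c')$ we deduce
\begin{equation*}\tag{b}
[c\cdot y,c'\cdot y']=\{(c|c'),(y|y')\}.
\end{equation*}

We claim that $c\cc y\mapsto c\cdot y$ and $a\co b\mapsto\{a,b\}$ respect the relations of $C_{(1)}\odot D_{(0)}$. This is clear for (R1) and (R2), and (R6) follows from $PT=P$. Relation (R5) is additive in $y$, and for $y=f$ it says that $R_f$ commutes with $P$. Relation (R4) is additive in $b$, and for the generators $b=(y|y')$ it is (b) with $c=c'$. For (R3) put $w(y)=c\cdot y+c'\cdot y+\{(c'|c),Hy\}$. Then
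$$w(y+y')=w(y)+w(y')+[c\cdot y',c'\cdot y]+\{(c'|c),(y|y')\},$$
and the last two terms cancel by (b), (\ref{T}) and (R6). So $w$ is additive. Since $w(f)=R_f(c+c')$, we get $w(y)=(c+c')\cdot y$. This proves the claim.

The resulting homomorphism, together with $(\phi_{00})_{ee}$, commutes with $P$ by construction and with $H$ by (a). Thus it is a morphism $\phi_{10}$ satisfying (\ref{bd}). Exchanging the roles of $C$ and $D$ and composing with $\tau_\odot$ gives $\phi_{01}$.

The two sides of (\ref{ex}) agree on the $ee$-level and after composition with $\partial$. Since cycles are central, their difference is a homomorphism $(C_{(1)}\odot D_{(1)})_e\to h_1M$, and it kills every $a\co b$. Let $\delta(c,d)$ be its value on $c\cc d$. The stated properties of $\delta$ follow from (R2)--(R5), and $\delta=0$ is equivalent to (\ref{ex}). Uniqueness follows from (\ref{gen}), and all steps of the construction are natural.
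\end{proof}

\section{Actions of sign groups}

A \emph{sign group} \cite[Section 3]{BM2} is a central extension $G_\Box\to G$ with kernel $\{1,\omega\}$ of order $2$, together with a homomorphism $\varepsilon\colon G\to\{\pm1\}$. For $t\in G_\Box$ we write $\bar t$ for its image in $G$ and $\varepsilon(t)=\varepsilon(\bar t)=(-1)^{|t|}$ with $|t|\in\{0,1\}$. On a quadratic pair module $C$ let $1^*$ be the identity, and put
$$(-1)^*x=-x+\partial PHx,\qquad(-1)^*z=-z+PH\partial z\qquad(x\in C_0,\ z\in C_1).$$

\begin{defn}
An \emph{action} of $G_\Box$ on $C$ is a right action of $G$ by morphisms $g^*$ in $\qpm$, together with a bracket $\br{-,-}\colon C_0\times G_\Box\to C_1$ such that
\begin{enumerate}
\item[(S1)] $\br{x+y,t}=\br{x,t}^{\bar t^*y}+\br{y,t}$,
\item[(S2)] $\varepsilon(t)^*x=\bar t^*x+\partial\br{x,t}$,
\item[(S3)] $\varepsilon(t)^*z=\bar t^*z+\br{\partial z,t}$,
\item[(S4)] $\br{x,st}=\br{\bar s^*x,t}+\br{\varepsilon(t)^*x,s}$,
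\item[(S5)] $\br{x,\omega}=q(x)$.
\end{enumerate}
A morphism is \emph{equivariant} if it commutes with the $g^*$ and with the brackets.
\end{defn}

By (S2) and (\ref{q}) we have $q(g^*x)=q(x)$ for $g\in G$. Therefore (S4) and (S5) give
\begin{equation}\label{om}
\br{x,t\omega}=\br{x,t}+q(x).
\end{equation}
For $\rho\in G$ choose $r\in G_\Box$ over $\rho$ and put
$$t^\rho=r^{-1}t\,r\,\omega^{|r||t|}.$$
This defines an automorphism of $G_\Box$ which fixes $\omega$ and does not depend on $r$.

\begin{lem}\label{conj}
If $e\in C_0$ is linear then $\rho^*\br{e,t}=\br{\rho^*e,t^\rho}$.
\end{lem}

\begin{proof}
Put $z=\br{e,t}$, $e'=\bar t^*e$ and $\epsilon=\varepsilon(t)$, so that $\partial z=-e'+\epsilon e$. Applying (S1) to $-e+e=0$ gives $\br{-e,t}=-z+P(\partial z|e')$. Moreover
$$PH\partial z=q(e')+|t|q(e)-\epsilon P(e'|e)=P(\partial z|e')+|t|q(e).$$
Hence, as in \cite[Section 1]{BM2},
\begin{equation*}\tag{a}
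\br{\varepsilon(r)^*e,t}=\varepsilon(r)^*z+|r||t|q(e).
\end{equation*}
Applying (S1) to $\epsilon^*e=e'+\partial z$ and using (S3) we find
\begin{equation*}\tag{b}
\br{\epsilon^*e,r}=-\rho^*z+\br{e',r}+\varepsilon(r)^*z.
\end{equation*}
Finally (S4), applied to both sides of $r(r^{-1}tr)=tr$, gives
$$\br{\rho^*e,r^{-1}tr}+\br{\epsilon^*e,r}=\br{e',r}+\br{\varepsilon(r)^*e,t}.$$
Substituting (a) and (b) we get $\br{\rho^*e,r^{-1}tr}=\rho^*z+|r||t|q(e)$. Now use (\ref{om}).
\end{proof}

The \emph{twisted product} $G_\Box\tilde\times K_\Box$ of \cite[Section 8]{BM3} is the sign group over $G\times K$ generated by $G_\Box$ and $K_\Box$, with the two elements $\omega$ identified and with $st=ts\omega^{|s||t|}$ for $s\in G_\Box$, $t\in K_\Box$. Suppose that $G_\Box$ and $K_\Box$ act on $0$-free objects $C$ and $D$. In the action of $G_\Box\tilde\times K_\Box$ on $C\odot D$ considered there, $(g,k)$ acts by $g^*\odot k^*$, and on basis elements
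\begin{equation}\label{tact}
\br{e\odot f,s}=\br{e,s}\odot f,\qquad\br{e\odot f,t}=e\odot\br{f,t}.
\end{equation}
By (S1) and (S4) these formulas determine the action.

\part{The monoidal structure of secondary homotopy groups}\label{II}

We list the properties of secondary homotopy groups on which the proof rests, and then state the results.

\section{Additive secondary homotopy groups}\label{shg}

We work in the category $\Top$ of compactly generated pointed spaces, with $\Sigma X=S^1\wedge X$. A track is a homotopy class of homotopies, $\vc$ is vertical composition, and $0^\Box$ is a trivial track. We write $\Omega^nX$ for the discrete pointed set of maps $S^n\to X$. All facts in this section are from \cite{BM1} and \cite[Section 2]{BM2}.

Let $n\geq1$ and let $f,g\colon S^1\to\vee_ES^1$ be maps. Certain tracks $\Sigma^{n-1}f\rr\Sigma^{n-1}g$ are called \emph{nil-tracks}: all of them if $n=1$, and those with trivial reduced Hopf invariant if $n\geq2$. We need only the following properties, see \cite[Section 3]{BM1}. A nil-track exists if and only if $f$ and $g$ represent the same element of $\br{E}$, for $n=1$, or of $\br{E}_\nil$, for $n\geq2$. Nil-tracks are preserved by suspension, and by composition with $(n-1)$-fold suspensions of maps between wedges of circles.

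For $n\geq1$ there is a natural crossed module $\partial\colon B_{n,1}X\to B_{n,0}X$ with $B_{1,0}X=\br{\Omega X}$ and $B_{n,0}X=\br{\Omega^nX}_\nil$ for $n\geq2$. Elements of $B_{n,1}X$ are classes $[f,F]$ of pairs
$$f\colon S^1\To\vee_{\Omega^nX}S^1,\qquad F\colon ev\,\Sigma^{n-1}f\rr0,$$
where $ev\colon\vee_{\Omega^nX}S^n\to X$ is evaluation. Here $[f,F]=[g,G]$ if $F=G\vc(ev\,N)$ for a nil-track $N$, and $\partial[f,F]$ is the element represented by $f$. If $\mu\colon S^1\to S^1\vee S^1$ is the comultiplication and $u\colon X\to Y$ is a map, then
$$[f,F]+[g,G]=[(f,g)\mu,(F,G)\Sigma^{n-1}\mu],\qquad u_*[f,F]=[(\Sigma\Omega^nu)f,uF].$$
Taking homotopy classes identifies the cokernel of $\partial$ with $\pi_nX$. By the existence criterion for nil-tracks, every element in the kernel of $\partial$ has the form $[0,F]$.

The \emph{additive secondary homotopy group} $\Pi_{n,*}X$, $n\geq0$, is a $0$-free quadratic pair module with basis $\Omega^nX$. For $n\geq2$ its underlying crossed module is $B_{n,*}X$. For $n\leq1$ it is defined by left adjoints, so a morphism $\phi\colon\Pi_{n,*}X\to M$ in $\qpm$ amounts to the following data.
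\begin{itemize}
\item For $n=1$, a morphism of crossed modules $B_{1,*}X\to M$ which takes $\Omega X$ to linear elements.
\item For $n=0$, a pointed map $\phi$ from $\Omega^0X$ to the linear elements of $M_0$, and an element $\phi(\alpha)\in M_1$ for each track $\alpha\colon a\rr b$ between maps $S^0\to X$, such that $\partial\phi(\alpha)=-\phi(a)+\phi(b)$ and $\phi(\beta\vc\alpha)=\phi(\alpha)+\phi(\beta)$.
\end{itemize}
Accordingly $\Pi_{n,1}X$ is generated by $\im P$ together with the image of $B_{n,1}X$ if $n\geq1$, or together with the tracks between points if $n=0$.

Each $\Pi_{n,*}\colon\Top\to\qpm$ is a track functor, i.e.\ a $2$-functor, and it vanishes on the one-point space. In particular $h_1\Pi_{n,*}$ takes homotopic maps to the same homomorphism. There are natural isomorphisms $h_0\Pi_{n,*}X\cong\Pi_nX$ and
\begin{equation}\label{h1}
h_1\Pi_{2,*}X\cong\pi_3X/[\pi_2X,\pi_2X],\qquad h_1\Pi_{n,*}X\cong\pi_{n+1}X\quad(n\geq3),
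\end{equation}
where the bracket is the Whitehead product. For $n\geq3$ the homomorphism (\ref{q}) is composition with the suspended Hopf map. Hence the identity $\iota_n$ of $S^n$ satisfies
\begin{equation}\label{eta}
q(\iota_n)\neq0\qquad(n\geq3).
\end{equation}

\section{The symmetric track groups}

The group $\Sym(n)$ permutes the coordinates of $S^n=S^1\wedge\dots\wedge S^1$. Let $\nu$ be the inversion of the group $S^1$, and put $\nu_n=\Sigma^{n-1}\nu$. The \emph{symmetric track group} $\Symt(n)$ is a sign group over $\Sym(n)$, with $\varepsilon$ the sign of a permutation. For $n\leq1$ it is $\{1,\omega\}$. For $n\geq2$ an element over $\sigma$ is represented by a track $t\colon\sigma\rr\nu_n^{|t|}$, and the product is horizontal composition.

By \cite[Sections 4 and 5]{BM2}, $\Symt(n)$ acts on $\Pi_{n,*}X$, naturally in $X$, with $\sigma^*a=a\sigma$ for $a\in\Omega^nX$. For $n\geq2$ the bracket on such a basis element is by definition
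\begin{equation}\label{bra}
\br{a,t}=\bigl[(j_{a\sigma},j_a\nu^{|t|})\kappa,\ (a\nu_n^{|t|}N)\vc((at,0^\Box)\Sigma^{n-1}\kappa)\bigr].
\end{equation}
Here $j_a\colon S^1\to\vee_{\Omega^nX}S^1$ is the circle indexed by $a$, the map $\kappa\colon S^1\to S^1\vee S^1$ represents $-i_1+i_2$, where $i_1,i_2$ are the inclusions, and $N\colon(1,1)\Sigma^{n-1}\kappa\rr0$ is a nil-track.

Let $\tau_{X,Y}\colon X\wedge Y\to Y\wedge X$ be the interchange map, and let $\tau_{n,m}\in\Sym(n+m)$ be $\tau_{S^n,S^m}$. Suspension of tracks gives a morphism of sign groups $S^n\wedge-\colon\Symt(m)\to\Symt(n+m)$. A second morphism $-\wedge S^m\colon\Symt(n)\to\Symt(n+m)$, which covers $\sigma\mapsto\sigma\wedge S^m$, is defined by
\begin{equation}\label{right}
s\wedge S^m=(S^m\wedge s)^{\tau_{n,m}}=\hat\tau_{n,m}^{-1}(S^m\wedge s)\hat\tau_{n,m}\,\omega^{nm|s|},
\end{equation}
where $\hat\tau_{n,m}$ is any lift of $\tau_{n,m}$.

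\begin{rem}\label{slip}
In \cite[Section 8]{BM3} the morphism $-\wedge S^m$ is defined through a crossed module $G_\Box\to\{\pm1\}\times G$. The action displayed in the arXiv version yields (\ref{right}) without the power of $\omega$. This is a slip, as that action violates the Peiffer identity on two odd elements. Formula (\ref{right}) agrees with the relation $\hat\tau_{n,m}t_i=t_{i+m}\hat\tau_{n,m}\omega^{nm}$ between standard generators in the later paper \cite[Section 5]{BM5}. We show in Remark \ref{forced} that the theorem forces this correction.
\end{rem}

\section{The smash product and its coherence}

\begin{thm}\label{A}
For all $n,m\geq0$ there is exactly one morphism
$$\wedge\colon\Pi_{n,*}X\odot\Pi_{m,*}Y\To\Pi_{n+m,*}(X\wedge Y)$$
in $\qpm$ which is natural for maps of $X$ and $Y$ and which takes $a\odot b$ to $a\wedge b$ for $a\in\Omega^nX$, $b\in\Omega^mY$. It is also natural for tracks, and on $h_0$ it induces the classical pairing \textup{(1)}.
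\end{thm}

\begin{proof}
Existence is Proposition \ref{exist}, uniqueness is a case of Proposition \ref{uniq}, and naturality for tracks is Lemma \ref{track}. The last assertion follows from the formula on the basis.
\end{proof}

The product of \cite{BM3} is natural and has the same values on the basis, so it coincides with this one. For elements $z$ of degree $1$ we denote the images of $z\odot b$ and $a\odot z$ by $z\wedge b$ and $a\wedge z$.

\begin{thm}\label{B}
The element $\iota_0$ defines an isomorphism $u\colon\overline{\Z}_\nil\cong\Pi_{0,*}S^0$. Suppressing the associativity and unit isomorphisms of $\qpm$ and $\Top$, we have
\begin{enumerate}
\item $\wedge\circ(\wedge\odot1)=\wedge\circ(1\odot\wedge)$ on $\Pi_{n,*}X\odot\Pi_{m,*}Y\odot\Pi_{l,*}Z$,
\item $\wedge\circ(u\odot1)=1=\wedge\circ(1\odot u)$ on $\Pi_{n,*}X$,
\item $(\tau_{X,Y})_*\circ\wedge=\tau_{n,m}^*\circ\wedge\circ\tau_\odot$ on $\Pi_{n,*}X\odot\Pi_{m,*}Y$.
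\end{enumerate}
\end{thm}

\begin{proof}
All paths in $S^0$ are constant, so $\Pi_{0,*}S^0$ has the universal property of $\overline{\Z}_\nil$. On basis elements the three equations are the following identities between maps:
$$(a\wedge b)\wedge c=a\wedge(b\wedge c),\qquad\iota_0\wedge a=a=a\wedge\iota_0,\qquad\tau_{X,Y}(a\wedge b)=(b\wedge a)\tau_{n,m}.$$
All morphisms involved are natural, so Proposition \ref{uniq} applies. In (3) we first compose with the isomorphism $(\tau_{Y,X})_*$.
\end{proof}

\begin{thm}\label{C}
The morphisms $-\wedge S^m$ and $S^n\wedge-$ combine to a morphism of sign groups
$$\Symt(n)\tilde\times\Symt(m)\To\Symt(n+m),$$
and the product of Theorem \ref{A} is equivariant with respect to it.
\end{thm}

\begin{proof}
For $\sigma\in\Sym(n)$ and $\sigma'\in\Sym(m)$ the equation
\begin{equation*}\tag{a}
\wedge\circ(\sigma^*\odot\sigma'^*)=(\sigma\wedge\sigma')^*\circ\wedge
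\end{equation*}
holds on the basis, hence everywhere by Proposition \ref{uniq}. Let $s\in\Symt(n)$ and $t\in\Symt(m)$. By (\ref{tact}) and Lemma \ref{brack}, the product carries $\br{-,s}$ to $\br{-,s\wedge S^m}$ and $\br{-,t}$ to $\br{-,S^n\wedge t}$ on basis elements. By (a) and (S1) it does so on all elements of degree $0$, and (S4) extends this to products of elements $s$ and $t$.

It remains to check the defining relation of the twisted product in $\Symt(n+m)$. It reads $v^\rho=v$, where $v=S^n\wedge t$ and $\rho=\bar s\wedge S^m$, and it is trivial unless $n,m\geq2$. Take $X=S^n$ and $Y=S^m$. By Lemma \ref{conj}, Lemma \ref{brack} and (a),
$$\br{\rho^*\iota_{n+m},v^\rho}=\rho^*(\iota_n\wedge\br{\iota_m,t})=(\bar s^*\iota_n)\wedge\br{\iota_m,t}=\br{\rho^*\iota_{n+m},v}.$$
The elements $v^\rho$ and $v$ cover the same permutation, so they are equal by (\ref{om}) and (\ref{eta}).
\end{proof}

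\begin{rem}\label{forced}
By (\ref{om}) and (\ref{eta}), for $n+m\geq3$ the equation $\br{\iota_n,s}\wedge\iota_m=\br{\iota_{n+m},s\wedge S^m}$ holds for only one of the two lifts of $\bar s\wedge S^m$. As the product is unique, equivariance would be false without the power of $\omega$ in (\ref{right}), for instance when $n=3$ and $m=1$.
\end{rem}

We recall the category $\qpm_0^{\Symt}$ of \emph{symmetric sequences} from \cite[Section 8]{BM3}. An object is a sequence of quadratic pair modules $C^n$, $n\geq0$, with actions of $\Symt(n)$. They are required to be $0$-good, which means that $(-|-)$ identifies the tensor square of $\operatorname{Coker}\partial P$ with the $ee$-level; $0$-free objects have this property. Morphisms are sequences of equivariant morphisms. A morphism $C\odot_{\Symt}D\to M$ out of the tensor product is a family of morphisms $C^n\odot D^m\to M^{n+m}$ which are equivariant for $\Symt(n)\tilde\times\Symt(m)$. The unit is $\overline{\Z}_\nil$ in degree $0$, and the associativity and unit isomorphisms are induced by those of $\qpm$. The symmetry has the components
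$$C^n\odot D^m\stackrel{\tau_\odot}\To D^m\odot C^n\To(D\odot_{\Symt}C)^{m+n}\stackrel{\tau_{n,m}^*}\To(D\odot_{\Symt}C)^{n+m}.$$

\begin{thm}[Baues--Muro]\label{D}
The smash product makes $\Pi_{*,*}\colon\Top\to\qpm_0^{\Symt}$ a lax symmetric monoidal functor.
\end{thm}

\begin{proof}
Theorems \ref{A} and \ref{C} provide a natural morphism $\Pi_{*,*}X\odot_{\Symt}\Pi_{*,*}Y\to\Pi_{*,*}(X\wedge Y)$, and $u$ provides the unit. The components of the associativity, unit and symmetry axioms are equations (1), (2) and (3) of Theorem \ref{B}.
\end{proof}

\part{The construction of the smash product by universal examples}\label{III}

We now prove Propositions \ref{uniq} and \ref{exist} and Lemmas \ref{track} and \ref{brack}. The theorems of the preceding section are not used in this part.

\section{The vanishing of natural homomorphisms}

\begin{lem}\label{van}
Let $n\geq0$ and let $A$ be a homotopy invariant functor from $\Top$ to abelian groups. If $n\geq1$, assume that the two retractions induce an injection $A(S^n\vee S^n)\to A(S^n)\oplus A(S^n)$. Then every natural homomorphism $\theta\colon\Pi_{n,1}X\to A(X)$ with $\theta P=0$ is zero.
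\end{lem}

\begin{proof}
Let $i_0,i_1\colon S^n\to I_+\wedge S^n$ be the ends of the cylinder, and let $p\colon I_+\wedge S^n\to S^n$ be the projection. The homomorphism $A(p)$ is an isomorphism.

If $n=0$, every track between points is an image of the canonical track $i_0\rr i_1$. The map $p$ sends this to a trivial track, which is $0$ in $\Pi_{0,1}S^0$. Hence $\theta$ vanishes on all generators.

Let $n\geq1$. It suffices to show that $\theta$ vanishes on $B_{n,1}X$. An element $[0,F]$ comes from the cone $CS^n$. Indeed, $F$ defines a map $CS^n\to X$, which takes the class of the inclusion $S^n\subset CS^n$ with its canonical null-homotopy to $[0,F]$. Since $CS^n\to*$ is a homotopy equivalence and $\Pi_{n,1}(*)=0$, we get $\theta[0,F]=0$. Therefore $\theta=\bar\theta\partial$ for a natural homomorphism
$$\bar\theta\colon K(X)=\operatorname{Ker}(B_{n,0}X\to\pi_nX)\To A(X).$$
It is invariant under conjugation by $B_{n,0}X$, because $z^x=z+P(\partial z|x)$ in $\Pi_{n,1}X$.

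Put $\mu_n=\Sigma^{n-1}\mu$. The normal subgroup $K(X)$ is generated by the elements
\begin{enumerate}
\item[(a)] $-a+b$, for homotopic maps $a,b\in\Omega^nX$,
\item[(b)] $-(a,b)\mu_n+a+b$, for arbitrary $a,b\in\Omega^nX$,
\end{enumerate}
since these relations impose the addition table of $\pi_nX$ on the generators. An element (a) is an image of $-i_0+i_1\in K(I_+\wedge S^n)$, which is killed by $p$. So $\bar\theta$ vanishes on it. An element (b) is an image of $-\mu_n+i_1+i_2\in K(S^n\vee S^n)$, where now $i_1,i_2$ are the inclusions of the two spheres. Each retraction $p_k$ takes this to $-p_k\mu_n+\iota_n$, which is of type (a). By the hypothesis on $A$, $\bar\theta$ vanishes on the elements (b) as well.
\end{proof}

The next lemma supplies functors $A$ which satisfy the hypothesis.

\begin{lem}\label{wedge}
Let $V$ and $W$ be $(k-1)$-connected CW-complexes with $k\geq2$, or let $k=1$ and $V=W=S^1$. A cycle in $\Pi_{k,1}(V\vee W)$ which is killed by the retractions onto $V$ and $W$ is zero.
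\end{lem}

\begin{proof}
It suffices to show that every cycle is the sum of a cycle coming from $V$ and a cycle coming from $W$, for the retractions recover the two summands. If $k\geq3$ then $\pi_{k+1}(V\vee W)=\pi_{k+1}V\oplus\pi_{k+1}W$. If $k=2$ there is one more summand $\pi_2V\otimes\pi_2W$, embedded by the Whitehead product, see \cite[Chapter XI]{Wh}. In both cases we conclude by (\ref{h1}).

Let $k=1$ and $Z=S^1\vee S^1$. Since $\pi_2Z=0$, the boundary identifies $B_{1,1}Z$ with the kernel of $\br{\Omega Z}\to\pi_1Z$. This kernel is normally generated by the elements $-b+w_b$, where $b\in\Omega Z\setminus\{*,i_1,i_2\}$ and $w_b$ is the word in $i_1,i_2$ representing $b$. Write $-b+w_b=\partial z_b$. Every element of $\Pi_{1,1}Z$ then has the form $\sum n_bz_b+P(w)$. If it is a cycle then all $n_b$ vanish, because the $-b+w_b$ are linearly independent in $\Z[\Omega Z]$. Moreover $\partial P(w)=0$ means that $w$ vanishes in the exterior square, so $w$ is a linear combination of elements $(x|x)$. Thus the cycle lies in the image of (\ref{q}), which is generated by $q(i_1)$ and $q(i_2)$.
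\end{proof}

\begin{prop}\label{uniq}
Let $r\geq1$ and $n=n_1+\dots+n_r$ with all $n_i\geq0$. Two morphisms
$$\phi,\psi\colon\Pi_{n_1,*}X_1\odot\dots\odot\Pi_{n_r,*}X_r\To\Pi_{n,*}(X_1\wedge\dots\wedge X_r)$$
in $\qpm$ which are natural for maps of $X_1,\dots,X_r$, and which agree on the basis elements $a_1\odot\dots\odot a_r$, $a_i\in\Omega^{n_i}X_i$, are equal.
\end{prop}

\begin{proof}
By (\ref{free}) they agree on the $(0)$-level. So $-\phi+\psi$ is a homomorphism in degree $1$ which takes values in cycles and kills $\im P$. By (\ref{gen}) and induction we need only evaluate it on the elements
$$a_1\odot\dots\odot a_{i-1}\odot z\odot a_{i+1}\odot\dots\odot a_r,\qquad z\in\Pi_{n_i,1}X_i.$$
By naturality we may assume that $X_j=S^{n_j}$ and $a_j=\iota_{n_j}$ for $j\neq i$. As a function of $z$ we then obtain a natural homomorphism
$$\Pi_{n_i,1}X_i\To h_1\Pi_{n,*}(S^{n_1+\dots+n_{i-1}}\wedge X_i\wedge S^{n_{i+1}+\dots+n_r})$$
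which kills $\im P$. It is zero by Lemma \ref{van}. For $n_i\geq1$ the hypothesis of that lemma is Lemma \ref{wedge} with $V=W=S^n$.
\end{proof}

\section{The suspension operator}

We shall use twice the following observation.

\begin{lem}\label{cone}
For $m\geq1$, every element of $B_{m,1}Y$ is in the image of $B_{m,1}V$ for some map $V\to Y$ from an $(m-1)$-connected CW-complex.
\end{lem}

\begin{proof}
Given $[f,F]$, let $V$ be the mapping cone of $\Sigma^{m-1}f\colon S^m\to\vee_{\Omega^mY}S^m$, and map it to $Y$ by $ev$ and $F$. Regard $f$ as a word in the inclusions of the spheres into $V$. Together with the null-homotopy given by the cone it represents a preimage of $[f,F]$.
\end{proof}

Suspension of secondary homotopy groups is studied in \cite{BM1}. We include a proof of the form that we need.

\begin{lem}\label{susp}
For $m\geq0$ there is a natural morphism $\sus\colon\Pi_{m,*}Y\to\Pi_{m+1,*}\Sigma Y$ in $\qpm$ such that
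$$\sus(b)=\Sigma b,\qquad\sus\br{b,t}=\br{\Sigma b,S^1\wedge t}\qquad(b\in\Omega^mY,\ t\in\Symt(m)).$$
\end{lem}

\begin{proof}
On the $(0)$-level $\sus$ is induced by the map $\lambda\colon\Omega^mY\to\Omega^{m+1}\Sigma Y$, $b\mapsto\Sigma b$. If $m=0$, we send a track $\alpha$ between points to $(\Sigma\alpha)_*(\iota_1)$. This satisfies the conditions of Section \ref{shg}, because $\Pi_{1,*}$ is a track functor.

For $m\geq1$ put $\sus[f,F]=[(\Sigma\lambda)f,\Sigma F]$. This is well defined by the stability properties of nil-tracks. The formulas of Section \ref{shg} show that it is a natural homomorphism $B_{m,1}Y\to\Pi_{m+1,1}\Sigma Y$ which commutes with $\partial$. It remains to prove that the cycles
\begin{align*}
&-\sus P(a|b)+P(\Sigma a|\Sigma b)&&\text{for }m\geq2,\\
&-\sus(z^b)+(\sus z)^{\Sigma b}&&\text{for }m=1
\end{align*}
vanish, where $a,b\in\Omega^mY$ and $z\in B_{1,1}Y$. By naturality we may assume in the first case that $a$ and $b$ are the two inclusions into $Y=S^m\vee S^m$. In the second case, by Lemma \ref{cone}, we may assume that $Y=V\vee S^1$, where $V$ is a connected CW-complex, $z$ comes from $V$, and $b$ is the inclusion of $S^1$. In either case each retraction sends one of the two variables to $0$, and hence kills the cycle. So the cycle is zero by Lemma \ref{wedge}.

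For $m\geq2$, applying $\sus$ to the representative (\ref{bra}) of $\br{b,t}$ replaces $b$, $t$, $N$ by $\Sigma b$, $\Sigma t$, $\Sigma N$. Since $\Sigma\nu_m=\nu_{m+1}$ and $\Sigma N$ is a nil-track, the result is the representative (\ref{bra}) of $\br{\Sigma b,S^1\wedge t}$. For $m\leq1$ the only brackets are $\br{b,1}=0$ and $\br{b,\omega}=q(b)$, and every morphism preserves them.
\end{proof}

\section{The smash product operation}

For $a\in\Omega^nX$ and $b\in\Omega^mY$ we define morphisms in $\qpm$
\begin{equation}\label{LR}
\begin{aligned}
L_a&=(a\wedge Y)_*\,\sus^n\colon\Pi_{m,*}Y\To\Pi_{n+m,*}(X\wedge Y),\\
R_b&=\tau_{n,m}^*\,(\tau_{Y,X})_*\,L_b\colon\Pi_{n,*}X\To\Pi_{n+m,*}(X\wedge Y).
\end{aligned}
\end{equation}
In the second line $L_b=(b\wedge X)_*\,\sus^m$ takes values in $\Pi_{m+n,*}(Y\wedge X)$. These operators are natural in $X$ and $Y$, they are zero at the base points, and
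$$L_a(b)=a\wedge b=\tau_{Y,X}(b\wedge a)\tau_{n,m}=R_b(a).$$

\begin{prop}\label{exist}
There is a morphism $\wedge\colon\Pi_{n,*}X\odot\Pi_{m,*}Y\to\Pi_{n+m,*}(X\wedge Y)$, natural for maps, with $a\wedge-=L_a$ and $-\wedge b=R_b$.
\end{prop}

\begin{proof}
By Proposition \ref{pair} we have to show that the natural biadditive function
$$\delta\colon\Pi_{n,1}X\times\Pi_{m,1}Y\To h_1\Pi_{n+m,*}(X\wedge Y)$$
is zero. Fix $Y$ and $d\in\Pi_{m,1}Y$. Then $\delta(-,d)$ is a natural homomorphism to the homotopy invariant functor $A(X)=h_1\Pi_{n+m,*}(X\wedge Y)$, and it kills $\im P$. If $n=0$ it vanishes by Lemma \ref{van}. If $m=0$ we argue in the same way in the other variable.

Let $n,m\geq1$. Since $\delta$ is additive in $d$ and vanishes for $d\in\im P$, we may assume that $d$ comes from $B_{m,1}Y$. By Lemma \ref{cone} and naturality we may assume further that $Y$ is an $(m-1)$-connected CW-complex. Now Lemma \ref{wedge}, with $V=W=S^n\wedge Y$ and $k=n+m$, shows that $A$ satisfies the hypothesis of Lemma \ref{van}. Hence $\delta(-,d)=0$.
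\end{proof}

\begin{lem}\label{track}
For tracks $\alpha\colon u\rr u'$ between maps $X\to X'$ and $\beta\colon v\rr v'$ between maps $Y\to Y'$ we have $(\alpha\wedge\beta)_*\circ\wedge=\wedge\circ(\alpha_*\odot\beta_*)$.
\end{lem}

\begin{proof}
It suffices to compare the two tracks on the basis. By (\ref{tt}) the claim is
$$(\alpha\wedge\beta)_*(a\wedge b)=ua\wedge\beta_*(b)+\alpha_*(a)\wedge v'b.$$
Both sides have boundary $-(ua\wedge vb)+u'a\wedge v'b$, so they differ by a cycle. By naturality for maps we may assume that $X'=I_+\wedge X$ and $Y'=I_+\wedge Y$, and that $\alpha$ and $\beta$ are the canonical tracks between the ends. The projections $p$ of the cylinders make $\alpha$ and $\beta$ trivial, so $(p\wedge p)_*$ sends both sides to $0$. It is injective on cycles, since $p\wedge p$ is a homotopy equivalence.
\end{proof}

\begin{lem}\label{brack}
For $a\in\Omega^nX$, $b\in\Omega^mY$, $s\in\Symt(n)$ and $t\in\Symt(m)$ we have
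$$a\wedge\br{b,t}=\br{a\wedge b,S^n\wedge t},\qquad\br{a,s}\wedge b=\br{a\wedge b,s\wedge S^m}.$$
\end{lem}

\begin{proof}
The first equation follows from (\ref{LR}), Lemma \ref{susp} and the naturality of the bracket. Using it with the roles of $X$ and $Y$ exchanged, and then Lemma \ref{conj}, we obtain
$$R_b\br{a,s}=\tau_{n,m}^*\br{\tau_{Y,X}(b\wedge a),S^m\wedge s}=\br{a\wedge b,(S^m\wedge s)^{\tau_{n,m}}}.$$
By (\ref{right}) this is the second equation.
\end{proof}

\end{document}
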